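\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bE}{\mathbb{E}}

\begin{document}
\title[The spectrum of the common lines operator]{The spectrum of the common
lines operator in Cryo-Electron Microscopy via integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hadani and Singer proved that the non-zero eigenvalues of the common lines
operator are $(-1)^{n-1}/(n(n+1))$, with multiplicities $2n+1$, and deduced
the correctness of the intrinsic reconstitution algorithm. We give a short
proof which needs no representation theory and no formula for any special
function. Integration by parts evaluates the quadratic form of the operator
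on gradients and on rotated gradients. The diagonal entries obtained in this
way exhaust the Hilbert--Schmidt norm, so all the other entries vanish.
\end{abstract}

\maketitle

\section{Introduction}

In cryo-electron microscopy (cryo-EM) one has to recover a molecule from its
projections along unknown directions. The Fourier transforms of any two
projections agree on a line. Singer and Shkolnisky \cite{SS} proposed to
arrange these \textit{common lines} in a symmetric matrix and to read the
unknown directions from its three leading eigenvectors. Hadani and Singer
\cite{HS1} justified this method by computing the spectrum of the limiting
integral operator $C$, the \textit{common lines operator}.

The proof in \cite{HS1} decomposes the vector fields on the sphere under the
orthogonal group, compares $C$ with an operator of parallel transport,
constructs weight vectors by means of an $sl_2$ triple, and evaluates three
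families of integrals through the generating function of the Legendre
polynomials. The method was extended to localized parallel transport in
\cite{HS2}. Fan, Gao and Zhao \cite{FGZ} later simplified the analysis of
parallel transport by using Wigner $D$-matrices. Their computation, combined
with the comparison in \cite{HS1}, is the simplest earlier route that we know.
It still requires a decomposition into irreducible representations, a
multiplicity one theorem, and explicit formulas for matrix coefficients.

\subsection{Main results}

We prove the main theorem of \cite{HS1} (Theorem \ref{spectral_thm} below)
directly, without these tools and without the parallel transport operator.
The argument consists of two observations.

\begin{itemize}
\item If $f$ is an odd function on the sphere then
$(C\nabla f,\nabla f)=\|f\|^2$. If $f$ is even with mean zero, and $J$ is the
rotation by a right angle, then $(CJ\nabla f,J\nabla f)=-\|f\|^2$. For a
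spherical harmonic of degree $n$ we have $\|\nabla f\|^2=n(n+1)\|f\|^2$, which
produces $2n+1$ diagonal entries equal to $(-1)^{n-1}/(n(n+1))$.

\item The squares of these entries form a telescoping series with sum $1$.
The Hilbert--Schmidt norm of $C$ is also $1$. Hence $C$ has no other non-zero
entries.
\end{itemize}

In particular, we do not have to check an eigenvalue equation, nor the
completeness of any system of functions or vector fields.

The ingredients are classical. The fields $\nabla f$ and $J\nabla f$ are the
usual vector spherical harmonics. Integration by parts on the unit tangent
bundle is a standard device of integral geometry, and comparison with the
Hilbert--Schmidt norm is a familiar way to show that a list of eigenvalues is
complete. The kernel of $C$ is one of the double forms in G\"unther's theory
of spherical means of differential forms (see \cite{G} and
\cite[Section 2]{EK}), and our two identities may be viewed as elementary
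relatives of the mean value formulas of that theory. Our contribution is the
combination of these ingredients into a proof.

\subsection{Mathematical model}

Let $V$ be a three dimensional Euclidean space with inner product $a\cdot b$,
and let $X$ be its unit sphere. The image taken from the direction $x\in X$
is a function on the plane $x^{\bot}$, and the unknown is the inclusion
$i_x:x^{\bot}\to V$. For $x\neq\pm y$, the two images determine the map
\begin{equation}\label{kernel_eq}
C(x,y):y^{\bot}\to x^{\bot},\qquad C(x,y)a=(a\cdot u)\,u,
\end{equation}
where $u$ is either unit vector on the common line $x^{\bot}\cap y^{\bot}$.
The viewing directions $x_1,x_2,\dots$ are assumed to be independent and
uniformly distributed, and we put $X_N=\{x_1,\dots,x_N\}$.

\subsection{The intrinsic reconstitution algorithm}

Give $\cH_N=\bigoplus_{x\in X_N}x^{\bot}$ the inner product
$\frac1N\sum_x s(x)\cdot s'(x)$, and consider the symmetric operator
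\[
C_Ns(x)=\frac1N\sum_{y\in X_N\setminus\{x\}}C(x,y)s(y).
\]
Let $\bV_N$ be the sum of its eigenspaces with eigenvalue greater than $1/3$.
The output of the algorithm is the family of maps
\[
\varphi_{N,x}=\sqrt{2/3}\,(ev_x|_{\bV_N})^t:x^{\bot}\to\bV_N,
\qquad x\in X_N,
\]
where $ev_x$ is evaluation at $x$ and $t$ denotes the adjoint. The next
statement is a precise form of Theorems 1 and 2 of \cite{HS1}, whose
derivation from the spectral theorem is outlined there.

\begin{theorem}\label{finite_thm}
The following hold almost surely as $N\to\infty$.
\begin{enumerate}
\item The three largest eigenvalues of $C_N$ tend to $1/2$ and the fourth
tends to $1/12$. In particular, $\dim\bV_N=3$ for all large $N$.
\item There are linear maps $\tau_N:V\to\bV_N$ such that
\[
\tau_N^t\tau_N\to Id\qquad\text{and}\qquad
\max_{x\in X_N}\|\tau_N\circ i_x-\varphi_{N,x}\|\to0.
\]
\end{enumerate}
\end{theorem}

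\subsection{Structure of the paper}

\begin{itemize}
\item Section \ref{prelim_sec} defines $C$ and states the two theorems of
Hadani and Singer about it.
\item Section \ref{spectral_sec} contains the entire proof of the main one,
Theorem \ref{spectral_thm}.
\item Appendix \ref{proofs_sec} derives its consequences for the algorithm,
Theorems \ref{char_thm} and \ref{finite_thm}.
\end{itemize}

\section{Preliminaries and main results}\label{prelim_sec}

\subsection{Set up}

Fix an orientation of $V$, so that the cross product is defined. Integrals
over $X$ are taken with respect to the uniform probability measure. Let $\cH$
be the real Hilbert space of square integrable tangent vector fields, that
is, of maps $s:X\to V$ with $s(x)\in x^{\bot}$. We write $(\ ,\ )$ and
$\|\ \|$ for the $L^2$ inner product and norm, both for functions and for
fields.

\subsection{The operator of common lines}

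The operator $C:\cH\to\cH$ is given by
\[
Cs(x)=\int_X C(x,y)s(y)\,dy.
\]
By (\ref{kernel_eq}), its kernel is $u\otimes u$. This is a unit vector of
$V\otimes V$ for all $x\ne\pm y$, and therefore
\begin{equation}\label{HS_eq}
\text{the kernel of $C$ has norm $1$ in }L^2(X\times X,V\otimes V).
\end{equation}

\subsection{Main results}

Let $\cH(\lambda)$ denote the $\lambda$-eigenspace of $C$.

\begin{theorem}[{\cite[Theorem 3]{HS1}}]\label{spectral_thm}
The spectrum of $C$ consists of $0$ and of the eigenvalues
\[
\lambda_n=\frac{(-1)^{n-1}}{n(n+1)},\qquad n\geq1,
\]
and $\dim\cH(\lambda_n)=2n+1$.
\end{theorem}

The proof, in Section \ref{spectral_sec}, also identifies the spaces
$\cH(\lambda_n)$. They consist of polynomial fields, so it makes no difference
whether one works with smooth or with square integrable fields.

Thus the top eigenspace $\bV=\cH(1/2)$ has dimension three, and the gap below
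it is $\lambda_1-\lambda_3=5/12$. Define $\tau:V\to\cH$ and
$\varphi_x:x^{\bot}\to\bV$ by
\[
(\tau v)(x)=\sqrt{3/2}\,\bigl(v-(v\cdot x)x\bigr),\qquad
\varphi_x=\sqrt{2/3}\,(ev_x|_{\bV})^t.
\]

\begin{theorem}[{\cite[Theorem 4]{HS1}}]\label{char_thm}
The map $\tau$ is an isometry of $V$ onto $\bV$, and $\tau\circ i_x=\varphi_x$
for all $x\in X$.
\end{theorem}

This is deduced in Appendix \ref{proofs_sec}.

\section{Spectral analysis of the operator of common lines}\label{spectral_sec}

\subsection{Set-up}

For a smooth function $f$ on $X$, let $\nabla f\in\cH$ be its gradient. Let
$J$ be the isometry of $\cH$ given by $Js(x)=x\times s(x)$. By Stokes'
theorem, for all smooth $f$ and $g$,
\begin{equation}\label{stokes_eq}
(J\nabla f,\nabla g)=\frac1{4\pi}\int_X df\wedge dg=0.
\end{equation}

Let $\cF_n$ be the space of restrictions to $X$ of homogeneous harmonic
polynomials of degree $n$. We use only the first properties of these spaces
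(see, for example, \cite[Chapter IV]{SW}): they are mutually orthogonal,
$\dim\cF_n=2n+1$, and every $f\in\cF_n$ satisfies $f(-x)=(-1)^nf(x)$ and
$\Delta f=-n(n+1)f$. By Green's formula, the last property gives
\begin{equation}\label{green_eq}
(\nabla f,\nabla g)=n(n+1)(f,g)\qquad\text{for $f\in\cF_n$ and smooth $g$.}
\end{equation}

\subsection{Computation of the eigenvalues}

Write $f_{\pm}(x)=\frac12(f(x)\pm f(-x))$ for the even and odd parts of $f$.

\begin{theorem}[Main technical statement]\label{technical_thm}
Every smooth function $f$ on $X$ satisfies
\[
(C\nabla f,\nabla f)=\|f_-\|^2,\qquad
(CJ\nabla f,J\nabla f)=\Bigl(\int_Xf\Bigr)^2-\|f_+\|^2.
\]
\end{theorem}

We prove this in Subsection \ref{tech_sub}, after showing how it is used.

\begin{proof}[Proof of Theorem \ref{spectral_thm}]
For each $n\geq1$, choose an orthonormal basis $f_{n,1},\dots,f_{n,2n+1}$ of
$\cF_n$ and put
\[
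s_{n,k}=\frac1{\sqrt{n(n+1)}}
\begin{cases}
\nabla f_{n,k}, & n\text{ odd},\\
J\nabla f_{n,k}, & n\text{ even}.
\end{cases}
\]
These fields are orthonormal, by (\ref{stokes_eq}) and (\ref{green_eq}). The
function $f_{n,k}$ has the parity of $n$ and is orthogonal to the constants,
so Theorem \ref{technical_thm} gives
\[
(Cs_{n,k},s_{n,k})=\lambda_n.
\]
In other words, $\lambda_n$ is the coefficient of the kernel of $C$ along the
element $s_{n,k}(x)\otimes s_{n,k}(y)$ of an orthonormal system in
$L^2(X\times X,V\otimes V)$. The sum of the squares of these coefficients is
\begin{equation}\label{telescope_eq}
\sum_{n\geq1}(2n+1)\lambda_n^2
=\sum_{n\geq1}\Bigl(\frac1{n^2}-\frac1{(n+1)^2}\Bigr)=1.
\end{equation}
In view of (\ref{HS_eq}), Bessel's inequality is an equality. Hence the kernel
equals its expansion in this system, that is,
\[
Cs=\sum_{n\geq1}\lambda_n\sum_{k=1}^{2n+1}(s,s_{n,k})\,s_{n,k}
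\qquad\text{for all }s\in\cH.
\]
The $\lambda_n$ are distinct, non-zero, and tend to $0$. The theorem follows,
with $\cH(\lambda_n)=\nabla\cF_n$ for odd $n$ and
$\cH(\lambda_n)=J\nabla\cF_n$ for even $n$.
\end{proof}

\begin{remark}
The point $0$ is an eigenvalue of infinite multiplicity. Indeed,
$C(x,-y)=C(x,y)$, so $C$ annihilates every field with $s(-x)=-s(x)$.
\end{remark}

\subsection{Proof of the main technical statement}\label{tech_sub}

Let $\bE$ denote the Haar average over all positively oriented orthonormal
frames $(x,w,u)$ of $V$. Rotating every frame about one of its own axes is a
right translation of $SO(3)$, so it preserves $\bE$. Put
\[
y_\theta=\cos\theta\,x+\sin\theta\,w,\qquad
\rho(\theta)=\bE\bigl[f(y_\theta)f(x)\bigr].
\]
The function $\rho$ is smooth, and since $y_0=x$ and $y_\pi=-x$,
\begin{equation}\label{ends_eq}
\rho(0)=\|f_+\|^2+\|f_-\|^2,\qquad\rho(\pi)=\|f_+\|^2-\|f_-\|^2.
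\end{equation}
If $\theta\in(0,\pi)$ is drawn independently with density $\frac12\sin\theta$,
then $(x,y_\theta)$ is uniformly distributed on $X\times X$; this is
integration in polar coordinates about $x$. The common line of the pair is
spanned by $u$. Therefore $\frac12\int_0^\pi\rho\sin\theta\,d\theta=(\int_Xf)^2$
and, for every smooth field $s$,
\begin{equation}\label{form_eq}
(Cs,s)=\frac12\int_0^\pi
\bE\bigl[(s(y_\theta)\cdot u)(s(x)\cdot u)\bigr]\sin\theta\,d\theta.
\end{equation}

\subsubsection{Rotation about $u$}

This rotation shifts the parameter of $y_\theta$, so
\begin{equation}\label{shift_eq}
\bE\bigl[f(y_\alpha)f(y_\beta)\bigr]=\rho(\alpha-\beta).
\end{equation}
Since $\partial_\theta y_\theta=u\times y_\theta$, we have
$\partial_\theta f(y_\theta)=J\nabla f(y_\theta)\cdot u$. Applying
$\partial_\alpha\partial_\beta$ to (\ref{shift_eq}) at
$(\alpha,\beta)=(\theta,0)$, we see that for $s=J\nabla f$ the average in
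(\ref{form_eq}) is $-\rho''(\theta)$. Two integrations by parts give
\[
(CJ\nabla f,J\nabla f)=-\frac12\int_0^\pi\rho''\sin\theta\,d\theta
=\frac12\int_0^\pi\rho\sin\theta\,d\theta-\frac{\rho(0)+\rho(\pi)}2.
\]
By (\ref{ends_eq}), this is the second identity of Theorem
\ref{technical_thm}.

\subsubsection{Rotation about $x$}

Under this rotation the vectors $x$, $w$, $u$, $y_\theta$ have velocities
$0$, $u$, $-w$, $\sin\theta\,u$, respectively. The derivative of
$f(y_\theta)\,(\nabla f(x)\cdot u)$ along it has average zero, which means
that
\[
\bE\bigl[(\nabla f(y_\theta)\cdot u)(\nabla f(x)\cdot u)\bigr]\sin\theta
=\bE\bigl[f(y_\theta)\,(\nabla f(x)\cdot w)\bigr].
\]
The right hand side is $-\rho'(\theta)$, as we see by applying
$\partial_\beta$ to (\ref{shift_eq}) at $(\theta,0)$. Hence (\ref{form_eq})
becomes
\[
(C\nabla f,\nabla f)=-\frac12\int_0^\pi\rho'\,d\theta
=\frac{\rho(0)-\rho(\pi)}2.
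\]
By (\ref{ends_eq}), this is the first identity. \qed

\appendix

\section{Proofs}\label{proofs_sec}

\subsection{Proof of Theorem \ref{char_thm}}

The space $\cF_1$ consists of the functions $\ell_v(x)=v\cdot x$, and
$\tau v=\sqrt{3/2}\,\nabla\ell_v$. Thus $\tau(V)=\nabla\cF_1=\bV$. By
(\ref{green_eq}), $\|\tau v\|^2=3\|\ell_v\|^2=|v|^2$, so $\tau$ is an
isometry. For $a\in x^{\bot}$ and $v\in V$,
\[
(\varphi_xa,\tau v)=\sqrt{2/3}\;a\cdot(\tau v)(x)=a\cdot v=(\tau a,\tau v).
\]
As $\tau v$ ranges over all of $\bV$, we get $\varphi_xa=\tau a$. \qed

\subsection{Proof of Theorem \ref{finite_thm}}

Convergence of spectra of sampled kernels is known in great generality
\cite{KG}. Here (\ref{telescope_eq}) allows a direct argument.

Write $s^N$ for the restriction of a field $s$ to $X_N$, and
$\|q\|_\infty=\max_{x\in X_N}|q(x)|$ for $q\in\cH_N$. Almost surely, for all
$s,s'$ in the countable family $\{s_{n,k}\}$, and hence in its linear span,
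\begin{equation}\label{lln_eq}
(s^N,s'^N)\to(s,s'),\qquad\|C_Ns^N-(Cs)^N\|_\infty\to0.
\end{equation}
The first limit is the strong law of large numbers. For the second, condition
on $x_i$. Then $NC_Ns^N(x_i)$ is a sum of $N-1$ independent, uniformly bounded
vectors with mean $Cs(x_i)$. By Hoeffding's inequality \cite{H}, applied to
each coordinate, the probability that $|C_Ns^N(x_i)-Cs(x_i)|>\varepsilon$ is
$O(e^{-cN})$, with $c=c(s,\varepsilon)>0$. Sum over $i\leq N$ and apply the
Borel--Cantelli lemma. From now on we fix a sample satisfying (\ref{lln_eq}).

\subsubsection{The eigenvalues}

For fixed $n$ and large $N$, the restriction of $\cH(\lambda_n)$ to $X_N$ is a
subspace of dimension $2n+1$ on which $\|(C_N-\lambda_n)q\|\leq o(1)\|q\|$.
By the spectral theorem, $C_N$ has at least $2n+1$ eigenvalues within $o(1)$
of $\lambda_n$, counted with multiplicity. Select $2n+1$ of them for each
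$n\leq m$, where $m$ is fixed. As in (\ref{telescope_eq}), their squares add
up to $1-(m+1)^{-2}+o(1)$.

On the other hand, $C_N$ has $N(N-1)$ non-zero blocks, each of
Hilbert--Schmidt norm $1/N$, so the squares of all its eigenvalues add up to
less than $1$. Every remaining eigenvalue is therefore at most
$1/(m+1)+o(1)$ in absolute value. The choice $m=12$ proves (1).

\subsubsection{The maps}

Let $\Pi_N$ be the orthogonal projection onto $\bV_N$, and define
$\tau_Nv=\Pi_N(\tau v)^N$. Fix $v\in V$ and put
\[
d=(\tau v)^N-\tau_Nv,\qquad r=\bigl(C_N-\tfrac12\bigr)(\tau v)^N.
\]
Then $\|r\|\leq\|r\|_\infty\to0$ by (\ref{lln_eq}), and
\begin{equation}\label{defect_eq}
\bigl(C_N-\tfrac12\bigr)d=r-\Pi_Nr.
\end{equation}
The vector $d$ lies in $\bV_N^{\bot}$, where the eigenvalues of $C_N$ are at
most $1/3$. Hence $\|d\|\leq6\|r\|\to0$. Together with (\ref{lln_eq}) and
Theorem \ref{char_thm}, this gives $\tau_N^t\tau_N\to Id$.

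By the Cauchy--Schwarz inequality, $\|C_Nq\|_\infty\leq\|q\|$ for all
$q\in\cH_N$. Every $q\in\bV_N$ equals $C_Nq'$ with $\|q'\|\leq3\|q\|$, and so
satisfies $\|q\|_\infty\leq3\|q\|$. Now (\ref{defect_eq}) yields
\[
\tfrac12\|d\|_\infty\leq\|d\|+\|r\|_\infty+3\|r\|\to0.
\]
Consequently, uniformly in $x\in X_N$ and in unit vectors $a\in x^{\bot}$,
\[
(\varphi_{N,x}a,\tau_Nv)=\sqrt{2/3}\;a\cdot(\tau_Nv)(x)
=a\cdot v+o(1)=(\tau_Na,\tau_Nv)+o(1).
\]
When $v$ runs through an orthonormal basis of $V$, the vectors $\tau_Nv$ form
an asymptotically orthonormal basis of $\bV_N$, by (1). This proves (2). \qed

\end{document}
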